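# A short proof of the connectivity threshold for uniform random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each of $n$ vertices an independent random $k$-subset of $m$ colours, and join two vertices if they share a colour. We give a short, self-contained proof that for all $k\ge2$ the connectivity threshold is $k^2n/m=\log n$. This contains the main theorem of Blackburn and Gerke, and also the sharper form that they conjectured and Rybarczyk proved. We add the vertices one at a time and bound the number of components by convexity. One argument covers all $m$ and $k$.

## 1. Introduction

Let $2\le k\le m$, and let $F_1,\dots,F_n$ be independent, uniformly random $k$-subsets of a set of $m$ colours. The *uniform random intersection graph* $G(n,m,k)$ has vertex set $\{1,\dots,n\}$, and distinct $u,v$ are adjacent when $F_u\cap F_v\ne\emptyset$. Its edge probability is
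$$p=1-\binom{m-k}{k}\Big/\binom mk .$$
We write a.a.s. for "with probability tending to $1$ as $n\to\infty$".

**Theorem 1.** *Let $k$ and $m$ be any functions of $n$ with $2\le k\le m$.*

1. *If $k^2n/m-\log n\to+\infty$, then a.a.s. $G(n,m,k)$ is connected.*
2. *If $k^2n/m-\log n\to-\infty$, then a.a.s. $G(n,m,k)$ is disconnected.*

The main theorem of Blackburn and Gerke [1, Theorem 1] concerns $m=\lfloor n^\alpha\rfloor$, with $\alpha>0$ fixed and $k\geq 2$. It says that the graph is a.a.s. connected if $\liminf k^2n/(m\log n)>1$, and a.a.s. disconnected if $\limsup k^2n/(m\log n)<1$. This is a special case of Theorem 1, as are their other two connectivity theorems [1, Theorems 3 and 5].

### Previous proofs

Part 2 is a routine count of isolated vertices [1, 3, 7]. The difficulty lies in part 1.

- **Blackburn and Gerke** [1], sharpening work of Di Pietro, Mancini, Mei, Panconesi and Radhakrishnan [2], use two different arguments. For small $m$, couplings reduce the problem to a theorem on when an Erdős–Rényi graph is connected apart from isolated vertices. For $m\ge n$, they take union bounds over three ranges of component size. They state Theorem 1 as a conjecture.
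- **Yağan and Makowski** [7] prove Theorem 1 for $m=\Omega(n)$ by finer union bounds. They describe their proof as "lengthy and technically involved".
- **Rybarczyk** [6] proves Theorem 1 in full, using branching-process arguments. She also finds the limiting probability of connectivity when $k^2n/m-\log n$ converges. See Zhao, Yağan and Gligor [8] for higher connectivity.

### What is new

Theorem 1 is therefore known. What is new is the proof, which goes through the following inequality.

**Theorem 2.** *For all $n$ and all $2\le k\le m$ such that $np>\log n$,*
$$\mathbb P\big(G(n,m,k)\text{ is disconnected}\big)\le\frac{13}{np-\log n}.$$

Its proof takes about a page and uses only convexity and expectations. It has no union bound over vertex sets, no division into ranges of $m$ or of component size, and no coupling, concentration inequality or branching process. It quotes no result about random graphs. We aim for simplicity rather than the best rate of decay.

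Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 is an optional supplement, which recovers Rybarczyk's limit law from the same recursion.

Two general ideas are borrowed. Following the number of components as a random graph grows is classical in network reliability; see Lomonosov and Polesskii [4]. Discounting by a predictable factor, as in Step 3, is a standard supermartingale device; see Robbins and Siegmund [5].

## 2. Proof of Theorem 2

If $m<2k$ the graph is complete, so assume $m\ge2k$.

**Notation.** Let $j=\lfloor k/2\rfloor$. Since $k\ge2$, we have $j\ge k/3$. For real $x\ge0$, writing $a_+=\max(a,0)$, put
$$r(x)=\prod_{i=0}^{j-1}\Big(1-\frac{x}{m-i}\Big)_+,\qquad s(x)=\prod_{i=j}^{k-1}\Big(1-\frac{x}{m-i}\Big)_+,\qquad q(x)=r(x)s(x).$$
Each factor is nonnegative, nonincreasing and convex, and products preserve this combination of properties. So $q,r,s$ are nonincreasing and convex. They equal $1$ at $0$, and comparing factors gives $0\le q\le s\le r\le1$.

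A given set of $x$ colours is missed by a random $k$-set with probability $q(x)$, and by a random $j$-set with probability $r(x)$. In particular $q(k)=1-p$. Put $\rho=r(k)\in(0,1)$. Then
$$1-p\le\rho^2\qquad\text{and}\qquad 1-\rho\ge p/3. \tag{1}$$
The first inequality holds because $s\le r$. The second holds because, if a $k$-set meets a given set, then a random $j$-subset of it does so with probability at least $j/k$.

Let $G_t$ be the graph induced on $\{1,\dots,t\}$, and let $\mathbb E_t$ denote expectation given $F_1,\dots,F_t$. Define
$$Y_t=(\text{number of components of }G_t)-1,\qquad U_t=|F_1\cup\dots\cup F_t|,\qquad W_t=U_t-kY_t .$$
Thus $Y_1=0$, and we must bound $\mathbb P(Y_n\ge1)$. We have
$$\mathbb E\,q(U_t)=(1-p)^t\qquad\text{and}\qquad\mathbb E\,r(U_t)=\rho^t. \tag{2}$$
Indeed, the left sides are the probabilities that an independent random $k$-set, or $j$-set, misses all of $F_1,\dots,F_t$. Conditioning on that set gives the right sides.

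**Step 1: adding a vertex.** The components of $G_t$ use disjoint sets of colours. The sizes $x_0,\dots,x_{Y_t}$ of these sets are at least $k$ and sum to $U_t$, so $k\le W_t\le U_t$.

The components of $G_{t+1}$, other than the one containing $t+1$, are exactly the components of $G_t$ whose colours $F_{t+1}$ misses. Hence $\mathbb E_tY_{t+1}=\sum_i q(x_i)$. By convexity, $q(a)+q(b)\le q(k)+q(a+b-k)$ for $a,b\ge k$. Applying this $Y_t$ times gives
$$\boxed{\ \mathbb E_tY_{t+1}\le(1-p)Y_t+q(W_t).\ } \tag{3}$$

If $W_t$ could be replaced by $U_t$, then (2) and (3) would give $\mathbb EY_n\le n(1-p)^{n-1}$. The rest of the proof pays for this replacement. For $f=r$ or $f=s$, convexity gives $f(x)-f(x+k)\le1-f(k)\le p$ for all $x\ge0$. Therefore
$$f(W_t)-f(U_t)\le\big(1-f(k)\big)Y_t\le pY_t\qquad(f=r,s). \tag{4}$$

**Step 2: a crude bound.** By (2) and (4),
$$\mathbb E\,r(W_t)\le\rho^t+(1-\rho)\,\mathbb EY_t. \tag{5}$$
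Since $1-p\le\rho^2$ and $q\le r$, it follows from (3) that
$$\mathbb EY_{t+1}\le\big(1-\rho(1-\rho)\big)\,\mathbb EY_t+\rho^t. \tag{6}$$
Sum this over $1\le t<n$ and use $Y_1=0$. We get $\rho(1-\rho)\sum_{t=1}^n\mathbb EY_t\le\rho/(1-\rho)$, that is, $\sum_{t=1}^n\mathbb EY_t\le(1-\rho)^{-2}$. Now (5) and (1) give
$$\sum_{t=1}^n\mathbb E\,r(W_t)\le\frac{\rho}{1-\rho}+\frac1{1-\rho}\le\frac6p. \tag{7}$$

**Step 3: the sharp bound.** By (4) and $s(U_t)\le r(U_t)\le r(W_t)$,
$$q(W_t)-q(U_t)=r(W_t)\big(s(W_t)-s(U_t)\big)+s(U_t)\big(r(W_t)-r(U_t)\big)\le2p\,r(W_t)\,Y_t .$$
Substituting this in (3) and using $1+x\le e^x$, we obtain
$$\mathbb E_tY_{t+1}\le e^{-p+2p\,r(W_t)}\,Y_t+q(U_t). \tag{8}$$

Put
$$S_t=2p\sum_{i=1}^{t-1}r(W_i)\qquad\text{and}\qquad u_t=\mathbb E\big[Y_te^{-S_t}\big].$$
By (7), $\mathbb ES_n\le12$. Since $S_{t+1}$ is nonnegative and is determined by $F_1,\dots,F_t$, we may multiply (8) by $e^{-S_{t+1}}$ and take expectations. With (2), this gives
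$$u_{t+1}\le e^{-p}u_t+e^{-pt}.$$
As $u_1=0$, induction yields
$$u_t\le(t-1)e^{-p(t-1)}. \tag{9}$$

Finally, let $\omega=np-\log n>0$, so that $u_n\le e^{1-\omega}$ by (9). The inequality $x\le e^{x-1}$, with $x=\omega-S_n$, shows that
$$\omega\,\mathbf 1_{\{Y_n\ge1\}}\le S_n+e^{\omega-1}\,Y_ne^{-S_n}.$$
Taking expectations gives $\omega\,\mathbb P(Y_n\ge1)\le12+1$. ∎

## 3. Proof of Theorem 1

Let $\kappa=k^2/m$. For integers $0\le x\le m$,
$$1-kx/m\le q(x)\le e^{-kx/m}. \tag{10}$$
The lower bound holds because each colour lies in a random $k$-set with probability $k/m$. The upper bound holds factor by factor. In particular, $1-e^{-\kappa}\le p\le\kappa$.

**Part 1.** Let $a=\min\{\kappa,\,2(\log n)/n\}$. Then $p\ge1-e^{-a}\ge a-a^2/2$, so
$$np-\log n\ge\min\{n\kappa-\log n,\ \log n\}-o(1)\to\infty .$$
Now apply Theorem 2.

**Part 2.** This is the usual second moment argument, as in [1]. For large $n$ we have $p\le\kappa\le(\log n)/n$, and in particular $m\ge2k$. The number $X$ of isolated vertices has mean
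$$\mu=n(1-p)^{n-1}\ge n(1-\kappa)^n=e^{\log n-n\kappa-o(1)}\to\infty .$$
Comparing factors gives $q(2k)\le q(k)^2$. Hence
$$\mathbb E[X(X-1)]=n(n-1)\,q(k)\,q(2k)^{n-2}\le\frac{\mu^2}{1-p}.$$
By Chebyshev's inequality,
$$\mathbb P(X=0)\le\frac{\operatorname{Var}X}{\mu^2}\le\frac1\mu+\frac p{1-p}\to0 .$$
So a.a.s. the graph has an isolated vertex. ∎

## 4. Supplement: the critical window

This section is not needed for the results above. It shows that the method also gives the limiting probability at the threshold.

**Theorem 3** (Rybarczyk [6]). *If $2\le k\le m$ and $k^2n/m-\log n\to c\in\mathbb R$, then the probability that $G(n,m,k)$ is connected tends to $\exp(-e^{-c})$.*

*Proof.* By (10), $np=\log n+c+o(1)$. Also by (10), for each fixed $\ell$ the $\ell$th factorial moment of the number $X$ of isolated vertices satisfies
$$n(n-1)\cdots(n-\ell+1)\;q(\ell k)^{n-\ell}\prod_{i=1}^{\ell-1}q(ik)\to e^{-c\ell}.$$
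By the method of moments, $X$ converges in distribution to a Poisson variable of mean $e^{-c}$. So does $X'=\min(X,n-1)$. We always have $Y_n\ge X'$, and it suffices to show that a.a.s. $Y_n=X'$.

We repeat Step 3, but discount only after time $T=\lceil n/\sqrt{\log n}\,\rceil$. Note that $T=o(n)$ and $pT\to\infty$. Let $A$ be the event $S_T\le\frac12\log(n/T)$, and for $t\ge T$ put
$$H_t=\mathbf 1_A\,e^{-(S_t-S_T)}\in[0,1].$$

First we show that $H_n\to1$ in probability. Since $\mathbb ES_T\le12$, Markov's inequality gives $\mathbb P(A)\to1$. Let $\gamma=1-\rho(1-\rho)$. Then $\gamma\ge\rho$, and (1) gives $\gamma\le e^{-p/4}$ for large $n$. Induction on (6) gives $\mathbb EY_t\le(t-1)\gamma^{t-1}$. So by (5),
$$\mathbb E[S_n-S_T]\le2p\sum_{t\ge T}(1+pt)e^{-p(t-1)/4}=O\big((1+pT)e^{-pT/4}\big)\to0,$$
which proves the claim.

Next let $v_t=\mathbb E[Y_tH_t]$. By (9), $v_T\le\sqrt{n/T}\,u_T\le\sqrt{nT}\,e^{-p(T-1)}$. As before, (8) and (2) give $v_{t+1}\le e^{-p}v_t+e^{-pt}$ for $t\ge T$. Therefore
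$$\mathbb E[Y_nH_n]\le\big(\sqrt{nT}+n\big)e^{-p(n-1)}=e^{-c}+o(1).$$

On the other hand, $X'H_n$ has the same Poisson limit as $X'$, so $\mathbb E[X'H_n]\ge e^{-c}-o(1)$ by Fatou's lemma. Since $Y_n-X'$ is a nonnegative integer,
$$\mathbb P(Y_n\ne X')\le\mathbb P\big(H_n<\tfrac12\big)+2\,\mathbb E\big[(Y_n-X')H_n\big]\to0 . \qquad ∎$$
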